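\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dg}{\operatorname{div}_\gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Maximal regularity up to the boundary in Wiener spaces]{Maximal $L^p$ regularity up to the boundary in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a non-degenerate centered Gaussian measure on a separable Banach space $X$. We extend the boundary regularity theorems of Kadlec and of Agmon, Douglis and Nirenberg to the Ornstein--Uhlenbeck operator on subsets of $X$. On \emph{every} open convex set $\Omega$, the solution of the Dirichlet problem with datum in $L^p(\Omega,\mu)$, $1<p\le2$, belongs to $W^{2,p}(\Omega,\mu)$. The constant in the estimate depends only on $p$ and on $\mu(\frac12\Omega)$, and the result fails for closed convex sets of positive measure. On smooth bounded strictly star-shaped sets, which include all the balls of a Hilbert space, we determine the domains of the Dirichlet and of the Neumann operator for every $1<p<\infty$: they consist of the functions of $W^{2,p}(\Omega,\mu)$ that satisfy the boundary condition in the sense of traces.
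\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mu$ is a non-degenerate centered Gaussian measure on an infinite dimensional separable Banach space $X$, and $H$ is its Cameron--Martin space. Given a nonempty open set $\Omega\subseteq X$, consider the form
\begin{equation}\label{form}
(u,\varphi)\mapsto\int_\Omega\gen{\nabla_Hu,\nabla_H\varphi}_H\,d\mu .
\end{equation}
On $W^{1,2}(\Omega,\mu)$ it defines the Ornstein--Uhlenbeck operator with Neumann condition. On the space $W^{1,2}_0(\Omega,\mu)$ of the functions whose null extension belongs to $W^{1,2}(X,\mu)$, it defines the operator with Dirichlet condition. Both generate symmetric sub-Markov semigroups, whose generators in $L^p(\Omega,\mu)$ we call $L^N_p$ and $L^D_p$. We ask whether the elements of their domains have two derivatives in $L^p$, and what exactly these domains are.

For the Laplacian on a bounded open subset of $\R^n$ there are two classical answers. If the set is convex, the domain of the Dirichlet operator is contained in $W^{2,p}$ for $1<p\le2$, however rough the boundary is. This is Kadlec's theorem \cite{Kad} for $p=2$; see \cite{Fro} for $p<2$. If the set is smooth, then for every $1<p<\infty$ and for both boundary conditions the domain is the subspace of $W^{2,p}$ defined by the boundary condition \cite{ADN}.

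In infinite dimensions the case $\Omega=X$ is settled by Meyer's inequalities \cite{Mey}. For sets with a curved boundary, all the results we know of concern $p=2$. The inclusion $D(L^N_2)\subseteq W^{2,2}(\Omega,\mu)$ holds for convex sets, also in the presence of log-concave weights \cite{Cap,CF}; see \cite{BDT,DL15} for related operators in Hilbert spaces. Addona, Cappa and Ferrari \cite{ACF}, whose paper is our starting point, determined $D(L_2^N)$ for half-spaces. They treated other convex sets under an extension property, and left open the case of the ball of a Hilbert space. Extension fails for some convex sets \cite{BPS}; for first order Sobolev spaces on the ball of $\ell^2$ it was recently obtained in \cite{WZZ}.

Less is known about the Dirichlet problem. Da Prato and Lunardi proved interior regularity in \cite{DL10}. In \cite{DL13} they proved $W^{2,2}$ regularity for smooth subsets of Hilbert spaces under a one-sided bound on the Gaussian mean curvature $\mathcal H-\gen{x,N}$ of their finite dimensional sections, where $\mathcal H$ is the mean curvature and $N$ the exterior normal. Convexity does not give such a bound. Their condition already fails for the ball $B(0,R)$ when $R^2$ exceeds the trace of the covariance of $\mu$.

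Our first result shows that no condition on the boundary is needed. Note that $\frac12\Omega$ is open, so that it has positive measure.

\begin{thm}\label{thm convex}
Let $\Omega\subseteq X$ be a nonempty open convex set, and put
\[M_\Omega:=100\Big(1+\log\frac1{\mu(\frac12\Omega)}\Big)^{1/2}.\]
For $1<p\le2$ we have $D(L^D_p)\subseteq W^{2,p}(\Omega,\mu)$ and
\begin{equation}\label{convex est}
\norm{\nabla_H^2u}_{L^p(\Omega,\mu;\mathcal H_2)}\le c_pM_\Omega\norm{u-L^D_pu}_{L^p(\Omega,\mu)},\qquad u\in D(L^D_p),
\end{equation}
where $c_p$ depends only on $p$ and $c_2=1$. Moreover, for $u\in D(L^D_2)$ and $s>0$,
\begin{equation}\label{weak type}
s\,\mu\big(\{x\in\Omega:\norm{\nabla_H^2u(x)}_{\mathcal H_2}>s\}\big)\le2M_\Omega\norm{u-L^D_2u}_{L^1(\Omega,\mu)}.
\end{equation}
\end{thm}

Here $\mathcal H_2$ is the space of the Hilbert--Schmidt operators on $H$. The theorem applies to every ball of $X$. In the classical Wiener space it applies, for instance, to the set of the paths that stay above a barrier. The range of $p$ is optimal (Section \ref{sec examples}). Convexity alone is not enough, and the constant cannot be bounded in terms of $\mu(\Omega)$.

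\begin{pro}\label{pro counter}
There are a closed convex symmetric set $\Omega\subseteq X$ with $\mu(\Omega)>0$ and an eigenfunction of the form \eqref{form} on $W_0^{1,2}(\Omega,\mu)$ which does not belong to $W^{2,2}(\Omega,\mu)$. There are open convex sets $\Omega_n$ with $\inf_n\mu(\Omega_n)>0$ for which the best constant in \eqref{convex est}, with $p=2$, tends to infinity.
\end{pro}

To reach all exponents, and to identify the domains exactly, we assume some smoothness. Convexity is no longer required.

\begin{hyp}\label{hyp}
$\Omega=\{G<0\}\ne\emptyset$, where
\begin{enumerate}
\item $G\in C^3(X)$, and its first three Fr\'echet derivatives are bounded on bounded sets;
\item the set $\{G<1\}$ is bounded;
\item there are $a\in X$ and $c\in(0,1]$ such that $DG(x)(x-a)\ge c$ whenever $|G(x)|<1$.
\end{enumerate}
\end{hyp}

If $G$ is convex and satisfies (1), and $\{G<0\}$ is bounded and nonempty, then a positive multiple of $G$ satisfies (2) and (3). Under Hypothesis \ref{hyp}, every $u\in W^{2,p}(\Omega,\mu)$ has a trace $\Tr u$ and a normal derivative $\partial_Nu$ on $G^{-1}(0)$. They are defined a.e.\ with respect to the Hausdorff--Gauss surface measure $\rho$ (Section \ref{sec traces}). We put
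\begin{align*}
W^{2,p}_D(\Omega,\mu)&:=\{u\in W^{2,p}(\Omega,\mu):\Tr u=0\ \ \rho\text{-a.e.}\},\\
W^{2,p}_N(\Omega,\mu)&:=\{u\in W^{2,p}(\Omega,\mu):\partial_Nu=0\ \ \rho\text{-a.e.}\}.
\end{align*}

\begin{thm}\label{thm smooth}
Under Hypothesis \ref{hyp}, for every $1<p<\infty$,
\[D(L^D_p)=W^{2,p}_D(\Omega,\mu),\qquad D(L^N_p)=W^{2,p}_N(\Omega,\mu),\]
and the graph norms are equivalent to the norm of $W^{2,p}(\Omega,\mu)$. The Ornstein--Uhlenbeck operator $L$ extends from cylindrical functions to a bounded operator from $W^{2,p}(\Omega,\mu)$ to $L^p(\Omega,\mu)$, and $L^D_p$, $L^N_p$ are restrictions of this extension.
\end{thm}

The case of the ball, with $p=2$ and the Neumann condition, gives the characterization sought in \cite[Section 7.1]{ACF}. The weights considered there are covered by Corollary \ref{cor weight}.

As in \cite{DL13}, we prove estimates in $\R^n$ with constants independent of $n$ and then pass to the limit. Section \ref{sec prelim} collects the notation and the known results that we use.

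In Section \ref{sec transport} we bound the boundary integral of $\gen{x,N}|\nabla u|^2$ on a convex body $K$, by transporting the Gaussian measure weighted by $|\nabla u|^2$ into $\frac12K$. The bound involves the entropy of $|\nabla u|^2$. The logarithmic Sobolev inequality would estimate this entropy by $\norm{\nabla^2u}_2^2$, which is too large to be absorbed. We show that for solutions it grows only linearly in $\norm{\nabla^2u}_2$.

Sections \ref{sec hardy} and \ref{sec reflection} concern smooth sets. Seen along $H$, even a sphere has unbounded curvature, of the order of $1/|\nabla_HG|_H$. Section \ref{sec hardy} controls this singular factor by Hardy and Rellich inequalities. In Section \ref{sec reflection} we construct a global reflection across the boundary that changes the principal part of $L$ by a small Hilbert--Schmidt operator. It replaces the partitions of unity of the classical proof, whose overlap grows with the dimension.

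The dimension-free estimates are assembled in Section \ref{sec maximal}, and the two theorems are proved in Section \ref{sec proofs}. Section \ref{sec examples} contains examples and the proof of Proposition \ref{pro counter}.

\section{Notation and preliminaries}\label{sec prelim}

Our reference for Gaussian measures is \cite{Bog}. Let $(e_i)$ be an orthonormal basis of $H$ whose associated functionals $\hat e_i$ belong to $X^*$. By the Gram--Schmidt procedure, we may require the span of the $\hat e_i$ to contain any prescribed sequence in $X^*$. Set
\[\pi_nx:=(\hat e_1(x),\dots,\hat e_n(x)),\qquad P_nx:=\sum_{i\le n}\hat e_i(x)e_i,\qquad \kappa_m^2:=\int_X\norm{x-P_mx}_X^2\,d\mu,\]
with $P_0=0$. Then $P_nx\to x$ a.e.\ and $\kappa_m\to0$ \cite[Section 3.5]{Bog}. The span of the $e_i$ is dense in $X$, and $\pi_n$ maps $\mu$ to the standard Gaussian measure $\gamma$ of $\R^n$. A \emph{cylindrical function} is a function $\varphi\circ\pi_n$ with $\varphi\in C_b^\infty(\R^n)$. We identify functions on $\R^n$ with their compositions with $\pi_n$.

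In $\R^n$, the symbol $|\cdot|$ denotes the Euclidean norm of vectors and the \emph{Hilbert--Schmidt} norm of matrices and tensors. We write
\[\dg Z:=\tr DZ-\gen{x,Z},\qquad Lu:=\dg\nabla u=\Delta u-\gen{x,\nabla u},\]
and $L$ acts componentwise on vector fields. On a bounded $C^1$ open set $O$ with exterior unit normal $N$ we have $\int_O\dg Z\,d\gamma=\int_{\partial O}\gen{Z,N}\,d\rho$, where $\rho$ is the surface measure weighted by the Gaussian density.

\subsection{Sobolev spaces}
Let $\Omega$ be open, or closed and convex, and of positive measure. For $k=1,2$ and $1<p<\infty$, the space $W^{k,p}(\Omega,\mu)$ is the completion of the restrictions to $\Omega$ of cylindrical functions in the norm $\sum_{j\le k}\norm{\nabla_H^ju}_{L^p(\Omega,\mu)}$. It does not depend on the basis, because this is so for $\Omega=X$.

The sections of $\Omega$ by lines parallel to $e_i$ are open up to at most two points. By Fubini's theorem, a Cauchy sequence has a subsequence that converges in $W^{k,p}_{\rm loc}$ on almost every such section. Hence $W^{k,p}(\Omega,\mu)$ embeds in $L^p(\Omega,\mu)$, and partial derivatives can be computed line by line. In particular,
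\begin{equation}\label{local}
\nabla_H^ju=0\quad\text{a.e.\ on }\{u=0\},\qquad u\in W^{k,p}(\Omega,\mu),\ j\le k.
\end{equation}
The elements of $W_0^{1,2}(\Omega,\mu)$ are identified with their null extensions.

\subsection{Gaussian inequalities}
We use the logarithmic Sobolev inequality in the form
\begin{equation}\label{LSI}
\int v^2\log(e+v^2)\,d\gamma\le e+2\norm{\nabla v}_2^2+\norm v_2^2\log\norm v_2^2,\qquad v\in W^{1,2}(\R^n,\gamma),
\end{equation}
which follows from the usual one since $t\log(e+t)\le e+t\log t$. Talagrand's inequality \cite{Tal} says that, for a probability measure $\phi\gamma$, the quadratic transport distance satisfies
\begin{equation}\label{T2}
W_2(\phi\gamma,\gamma)^2\le2\int\phi\log\phi\,d\gamma.
\end{equation}
Meyer's inequalities (\cite{Mey}, \cite[Sections 5.6--5.7]{Bog}) say that for $1<p<\infty$ and $v\in W^{2,p}(\R^n,\gamma)$
\begin{equation}\label{Meyer}
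C_p^{-1}\norm v_{W^{2,p}(\R^n,\gamma)}\le\norm v_p+\norm{Lv}_p\le C_p\norm v_{W^{2,p}(\R^n,\gamma)},
\end{equation}
with $C_p$ independent of $n$. They hold on $(X,\mu)$ as well.

\subsection{Traces}\label{sec traces}
Assume Hypothesis \ref{hyp}. Let $B$ be the open ball of $X$ with center $a$ and radius $c/(2\sup_{\{G<1\}}\norm{DG}_{X^*})$, and let $B_H$ be the unit ball of $H$. If $|G(x)|<1$ and $x\in B+RB_H$, then (3) gives $c\le c/2+R|\nabla_HG(x)|_H$. By the Gaussian isoperimetric inequality \cite[Section 4.3]{Bog}, the measure of the complement of $B+RB_H$ decays faster than any power of $1/R$. Thus $1/|\nabla_HG|_H\in L^q(\{|G|<1\},\mu)$ for every finite $q$. After a smooth truncation above the level $1/2$, the function $G$ belongs to every $W^{2,q}(X,\mu)$. By \eqref{local}, the set $\Sigma:=G^{-1}(0)$ is $\mu$-negligible.

These are the assumptions of Celada and Lunardi \cite{CL}. They prove that the restriction to $\Sigma$ of Lipschitz functions extends to a bounded operator $\Tr:W^{1,p}(\Omega,\mu)\to L^q(\Sigma,\rho)$ for $1\le q<p$, and that, with $N:=\nabla_HG/|\nabla_HG|_H$,
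\begin{equation}\label{parts}
\int_\Omega(\partial_iu-\hat e_iu)\,d\mu=\int_\Sigma\gen{N,e_i}_H\Tr u\,d\rho,\qquad u\in W^{1,p}(\Omega,\mu).
\end{equation}
For cylindrical $u$ set $\partial_Nu:=\gen{\nabla_Hu,N}_H$. The trace estimate for the Lipschitz function $|\nabla_Hu|_H$ shows that $\partial_N$ extends to a bounded operator from $W^{2,p}(\Omega,\mu)$ to $L^q(\Sigma,\rho)$, for $q<p$.

\section{Trace and entropy inequalities on convex bodies}\label{sec transport}

In this section $K\subseteq\R^n$ is a bounded, open, uniformly convex set with $C^\infty$ boundary, and
\[\beta:=-\log\gamma(\tfrac12K).\]
Norms are taken on $K$ with respect to $\gamma$. For $\phi\ge0$ with $m=\int_K\phi\,d\gamma$ we put $\Ent\phi:=\int_K\phi\log\phi\,d\gamma-m\log m$. It is nonnegative, by Jensen's inequality for the null extension of $\phi$.

The next proof follows Cordero-Erausquin's transport proof of the Gaussian logarithmic Sobolev inequality \cite{CE}. Keeping the boundary term in such an argument is an idea used by Maggi and Villani \cite{MV} for Euclidean trace inequalities.

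\begin{lemma}\label{lem trace}
If $\phi\in C^\infty(\ol K)$ is positive and $m=\int_K\phi\,d\gamma$, then
\[\frac12\int_{\partial K}\gen{x,N}\phi\,d\rho\le\beta m+\Big(\int_K\frac{|\nabla\phi|^2}\phi\,d\gamma\Big)^{1/2}\Big(\sqrt{2\Ent\phi}+\sqrt{2\beta m}\Big).\]
\end{lemma}

\begin{proof}
By homogeneity we may take $m=1$. Let $T$ be the optimal map, for the quadratic cost, from $\phi\one_K\gamma$ to $e^\beta\one_{K/2}\gamma$. Both sets are smooth and uniformly convex, and both densities are smooth and positive on their closures. By Caffarelli's theorem \cite{Caf}, $T$ is the gradient of a convex function of class $C^2(\ol K)$, it maps $\ol K$ into $\frac12\ol K$, and
\[\phi(x)e^{-|x|^2/2}=e^\beta e^{-|T(x)|^2/2}\det DT(x).\]
Put $Z(x):=T(x)-x$. Since $\log\det DT\le\tr DZ$, we get $\log\phi\le\beta+\dg Z$. Multiplying by $\phi$ and integrating,
\[0\le\Ent\phi\le\beta+\int_{\partial K}\gen{Z,N}\phi\,d\rho-\int_K\gen{\nabla\phi,Z}\,d\gamma.\]
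If $x\in\partial K$, then $\gen{2T(x)-x,N(x)}\le0$ because $2T(x)\in\ol K$. Hence $\gen{Z,N}\le-\frac12\gen{x,N}$ on $\partial K$. Finally, by the triangle inequality for $W_2$ and by \eqref{T2},
\[\Big(\int_K|Z|^2\phi\,d\gamma\Big)^{1/2}=W_2(\phi\one_K\gamma,e^\beta\one_{K/2}\gamma)\le\sqrt{2\Ent\phi}+\sqrt{2\beta}.\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem entropy}
Let $u\in C^\infty(\ol K)$ vanish on $\partial K$, and assume $\norm{u-Lu}_2=1$. Then $\norm u_2\le1$, $\norm{Lu}_2\le1$, $\norm{\nabla u}_2\le\frac12$, and
\[\Ent(|\nabla u|^2)\le11+2\norm{\nabla^2u}_2.\]
\end{lemma}

\begin{proof}
Let $f:=u-Lu$. The first three bounds follow from $\norm f_2^2=\norm u_2^2+2\norm{\nabla u}_2^2+\norm{Lu}_2^2$ and $\norm u_2^2+\norm{\nabla u}_2^2\le\norm u_2$.

Put $\ell(t):=\log(e+t^2)$, so that $\ell\ge1$ and $0\le t\ell'(t)\le2$. Let $A:=\norm{u\ell(u)}_2$ and $v:=u\sqrt{\ell(u)}$. Testing the equation with $u\ell(u)$ gives $\int_K\ell(u)|\nabla u|^2d\gamma\le A$, whence $\norm{\nabla v}_2^2\le4A$. Inequality \eqref{LSI} for the null extension of $u$ gives $\norm v_2^2\le e+\frac12\le4$. Since $|v|\ge|u|$, the same inequality for the null extension of $v$ gives
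\[A^2\le\int_Kv^2\ell(v)\,d\gamma\le e+8A+4\log4\le9+8A.\]
Thus $A\le9$.

For $s,t\ge0$ we have $s\ell(t)\le s\ell(s)+2t$, because $\ell(t)-\ell(s)\le2\log(t/s)$ when $t>s>0$. Therefore $\norm{u\,\ell(|\nabla u|)}_2\le A+2\norm{\nabla u}_2\le10$. An integration by parts now yields
\[\int_K|\nabla u|^2\ell(|\nabla u|)\,d\gamma=-\int_Ku\Big(\ell(|\nabla u|)Lu+\frac{2\gen{\nabla^2u\nabla u,\nabla u}}{e+|\nabla u|^2}\Big)d\gamma\le10+2\norm{\nabla^2u}_2.\]
The statement follows, since $-m\log m\le1$ for every $m\ge0$.
\end{proof}

\section{Hardy and Rellich inequalities}\label{sec hardy}

In this section and in the next one we assume Hypothesis \ref{hyp} and fix $1<p<\infty$. Moving $a$ slightly and decreasing $c$, we may suppose that $a$ lies in the span of the $e_i$. We identify $\R^n$ with the span of $e_1,\dots,e_n$, equipped with the norm of $H$, and we set
\[g:=G|_{\R^n},\qquad O:=\{g<0\},\qquad\omega:=|\nabla g|,\qquad r:=(\omega^2+g^2)^{1/2}.\]
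We take $n$ so large that $a\in\R^n$ and $O\ne\emptyset$. Then $\gen{\nabla g,x-a}\ge c$ on $\{|g|<1\}$. In particular $\omega>0$ there, $r>0$ on $\ol O$, and $O$ is a bounded open set of class $C^3$.

\emph{The letter $C$ denotes constants that depend on $p$, $G$, $\mu$ and the basis, but not on $n$.} We write $\norm\cdot_p$ for the norm of $L^p(O,\gamma)$, and
\[[u]_p:=\norm{r^{-1}\nabla u}_p+\norm{r^{-2}u}_p.\]
Let $\Pi_m$ be the projection of $\R^n$ on the first $m$ coordinates, with $\Pi_m=I$ if $m\ge n$.

\begin{lemma}\label{lem bounds}
There is $M\ge1$, independent of $n$ and $m$, such that on $\{g<1\}$
\begin{gather*}
r+|\nabla^2g|+|\nabla^3g|+|Lg|+|L\nabla g|\le M,\\
|(I-\Pi_m)\nabla^2g|\le M\kappa_m,\qquad|\tr((I-\Pi_m)\nabla^2g)|\le M\kappa_m^2.
\end{gather*}
\end{lemma}

\begin{proof}
Let $0\le m\le n$ and $Q:=P_n-P_m$. As $Qy$ is a conditional expectation of $y-P_my$, we have $\int\norm{Qy}_X^2d\mu\le\kappa_m^2$. For a bounded $k$-linear form $\Lambda$ on $X$,
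\[\sum_{\substack{m<i_1\le n\\ i_2,\dots,i_k\le n}}\Lambda(e_{i_1},\dots,e_{i_k})^2=\int\Lambda(Qy_1,P_ny_2,\dots,P_ny_k)^2d\mu^{\otimes k}\le\norm\Lambda^2\kappa_m^2\kappa_0^{2k-2}.\]
If $k=2$, we also have $|\sum_{m<i\le n}\Lambda(e_i,e_i)|=|\int\Lambda(Qy,Qy)\,d\mu|\le\norm\Lambda\kappa_m^2$. Apply these bounds to the derivatives of $G$, recalling that $\norm x_X$ is bounded on $\{G<1\}$. For $L\nabla g$, note that it represents the functional $h\mapsto\sum_{i\le n}D^3G(x)(e_i,e_i,h)-D^2G(x)(x,h)$, whose norm in $X^*$ is bounded.
\end{proof}

A Hardy inequality with weight $1/|\nabla_HG|_H$ was singled out in \cite[Section 5]{CL} as the obstacle in the trace problem for balls. We need a weight equivalent to $r$ whose Lipschitz constant is small compared with the inverse of the Hardy constant.

\begin{lemma}\label{lem weight}
Let $\delta:=c/(16p)$. There is $\sigma\in C^1(\ol O)$ with $r/C\le\sigma\le r$ and $|\nabla\sigma|\le\delta$ such that, for $j=1,2$ and every scalar or vector valued $v\in C^1(\ol O)$,
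\begin{equation}\label{Hardy}
\int_O|v|^p\sigma^{-jp}\,d\gamma\le\frac{4p}c\int_O|v|^{p-1}|Dv|\,\sigma^{1-jp}\,d\gamma+C\norm v_p^p.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in(0,1)$ and $m\ge1$ let
\[T:=\theta I+(1-\theta)(I-\Pi_m),\qquad Z:=T\nabla g,\qquad\sigma:=(|Z|^2+\theta^2g^2)^{1/2}.\]
Then $\theta r\le\sigma\le r$ and $|\nabla\sigma|\le|T\nabla^2g|+\theta\omega$. By Lemma \ref{lem bounds} we can fix $\theta$ small and $m$ large, independently of $n$, so that $|\nabla\sigma|\le\delta$ and $|\tr(T\nabla^2g)|\le c/4$ on $\ol O$. Now
\[\dg Z=\tr(T\nabla^2g)-\gen{x-a,\nabla g}+\gen{(1-\theta)\Pi_mx-a,\nabla g}.\]
The middle term equals $-DG(x)(x-a)$. It is bounded on $O$, and it does not exceed $-c$ where $r<1$. The last term is at most $Cr$, because $\hat e_1,\dots,\hat e_m$ are bounded on $\Omega$. Consequently there is $\sigma_0>0$, independent of $n$, such that
\[\dg Z\le-\frac c2+C\one_{\{\sigma>\sigma_0\}}\quad\text{on }O.\]
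Since $T$ is positive, $\gen{Z,N}\ge0$ on $\partial O$. So $\int_O\dg(\phi Z)\,d\gamma\ge0$ for nonnegative $\phi\in C^1(\ol O)$, and hence
\[\frac c2\int_O\phi\,d\gamma\le\int_O\sigma|\nabla\phi|\,d\gamma+C\int_{O\cap\{\sigma>\sigma_0\}}\phi\,d\gamma.\]
For $\phi=|v|^p\sigma^{-jp}$ we have $\sigma|\nabla\phi|\le p|v|^{p-1}|Dv|\sigma^{1-jp}+2p\delta\phi$. As $2p\delta\le c/4$, we obtain \eqref{Hardy}.
\end{proof}

\begin{pro}\label{pro Rellich}
Every $u\in C^2(\ol O)$ satisfies
\begin{equation}\label{Hardy2}
[u]_p\le C\norm u_{W^{2,p}(O,\gamma)}.
\end{equation}
If $u=0$ on $\partial O$, or $\partial_Nu=0$ on $\partial O$, then with $F:=\norm u_p+\norm{Lu}_p$ we have
\begin{equation}\label{Rellich}
[u]_p\le C\big(F+F^{1/2}\norm{\nabla^2u}_p^{1/2}\big).
\end{equation}
\end{pro}

\begin{proof}
By the inequalities of H\"older and Young, \eqref{Hardy} implies $\norm{\sigma^{-j}v}_p\le C(\norm{\sigma^{1-j}Dv}_p+\norm v_p)$. The choices $(v,j)=(\nabla u,1)$ and $(v,j)=(u,2)$ give \eqref{Hardy2}.

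Assume now one of the boundary conditions, and let
\[\mathcal I:=\int_O|u|^p\sigma^{-2p}d\gamma,\qquad \mathcal E:=\int_{O\cap\{u\ne0\}}|u|^{p-2}|\nabla u|^2\sigma^{2-2p}d\gamma,\qquad \mathcal B:=\norm{\sigma^{-1}\nabla u}_p.\]
Multiply $-Lu$ by $u(u^2+\eps)^{(p-2)/2}\sigma^{2-2p}$ and integrate by parts; there is no boundary term. Letting $\eps\to0$ and using Fatou's lemma,
\[(p-1)\mathcal E\le\norm{Lu}_p\mathcal I^{1-1/p}+2(p-1)\delta\int_O|u|^{p-1}|\nabla u|\sigma^{1-2p}d\gamma.\]
Thus $\mathcal E$ is finite. The last integral is at most $\sqrt{\mathcal I\mathcal E}$, and it is also the integral on the right of \eqref{Hardy} for $(v,j)=(u,2)$. Young's inequality turns these two estimates into
\[\mathcal E\le\frac2{p-1}\norm{Lu}_p\mathcal I^{1-1/p}+4\delta^2\mathcal I,\qquad \mathcal I\le\Big(\frac{4p}c\Big)^2\mathcal E+C\norm u_p^p.\]
Since $4\delta^2(4p/c)^2=1/4$, it follows that $\mathcal I+\mathcal E\le CF^p$.

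If $p\le2$, H\"older's inequality gives $\mathcal B^p\le \mathcal E^{p/2}\mathcal I^{1-p/2}\le CF^p$. If $p>2$, the field $u|\nabla u|^{p-2}\sigma^{-p}\nabla u$ has no flux through $\partial O$, so that
\begin{align*}
\mathcal B^p&\le\int_O\frac{|u|}{\sigma^2}\Big(\frac{|\nabla u|}\sigma\Big)^{p-2}\Big(|Lu|+p|\nabla^2u|+p\frac{|\nabla u|}\sigma\Big)d\gamma\\
&\le CF\mathcal B^{p-2}\big(F+\norm{\nabla^2u}_p+\mathcal B\big).
\end{align*}
In both cases \eqref{Rellich} follows, because $[u]_p\le \mathcal B+\mathcal I^{1/p}$.
\end{proof}

\section{The reflection operator}\label{sec reflection}

We keep the notation of Section \ref{sec hardy}, and we reflect along the gradient lines of $g$. The estimates for the flow are of the kind introduced on Wiener space by Cruzeiro \cite{Cru}. For a $C^2$ map $\Psi$ between open subsets of $\R^n$ put
\[A_\Psi:=D\Psi\,(D\Psi)^T-I,\qquad b_\Psi:=L\Psi+\Psi.\]
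The chain rule gives
\begin{equation}\label{chain}
L(v\circ\Psi)=(Lv)\circ\Psi+\tr\big(A_\Psi\,(\nabla^2v)\circ\Psi\big)+\gen{b_\Psi,(\nabla v)\circ\Psi}.
\end{equation}

On $\{|g|<1\}$ let $N:=\nabla g/\omega$ and $Y:=\nabla g/\omega^2$. By Lemma \ref{lem bounds} we have $|\nabla(\omega^2)|\le2M\omega$, while $|\nabla^2(\omega^2)|$ and $L(\omega^2)=2|\nabla^2g|^2+2\gen{\nabla g,L\nabla g}$ are bounded. Hence
\begin{gather}
|\nabla(\omega^{-2})|\le C\omega^{-3},\qquad|\nabla^2(\omega^{-2})|+|L(\omega^{-2})|\le C\omega^{-4},\label{omega}\\
|Y|=\omega^{-1},\qquad|DY|+|\dg Y|\le C\omega^{-2},\qquad|D^2Y|+|LY+Y|\le C\omega^{-3}.\label{Y}
\end{gather}
The flow $\Phi_t$ of $Y$ is of class $C^2$ and satisfies $g(\Phi_tx)=g(x)+t$. Since $\{|g|\le s\}$ is compact for $s<1$, the flow exists as long as $|g(x)+t|<1$. For $j=1,2$ define
\[R_j(x):=\Phi_{-(j+1)g(x)}(x),\qquad|g(x)|<\tfrac12.\]
Then $g\circ R_j=-jg$, so $R_j$ is injective, and $R_j$ is the identity on $\partial O$. For $0<\eps\le\eps_0:=1/(12M^2)$ consider the exterior collar
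\[\mathcal C_\eps:=\{x:\ g(x)<1,\ 0\le g(x)\le\eps\omega(x)^2\}.\]
It is a compact subset of $\{0\le g\le1/12\}$, and $R_j(\mathcal C_\eps)\subseteq\ol O$. In this section $C$ is independent of $\eps$, whereas $C_\eps$ may depend on it.

\begin{lemma}\label{lem reflection}
On $\mathcal C_\eps$ we have, for $j=1,2$,
\begin{equation}\label{R bounds}
r\circ R_j\le2\omega,\qquad\norm{DR_j}_{\rm op}\le C,\qquad|D^2R_j|+|b_{R_j}|\le\frac C\omega,\qquad|A_{R_1}|\le C\eps.
\end{equation}
On $\partial O$ we have $DR_j=I-(j+1)N\otimes N$. Moreover, for every Borel function $\phi\ge0$,
\begin{equation}\label{change}
\int_{\mathcal C_\eps}\phi\circ R_j\,d\gamma\le C\int_O\phi\,d\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\mathcal C_\eps$, write $\omega_0:=\omega(x)$, and let $-3g(x)\le t\le0$, so that $|t|\le3\eps\omega_0^2$. Since $|\frac d{dt}\omega^2(\Phi_tx)|\le2M$, we have $\frac12\omega_0^2\le\omega^2(\Phi_tx)\le\frac32\omega_0^2$. Also $|g(\Phi_tx)|\le2g(x)\le\omega_0$. This gives the first bound in \eqref{R bounds}. It also shows that the upper bounds in \eqref{Y} hold along the whole arc, up to a constant factor, with $\omega_0$ in place of $\omega$.

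Let $J:=D\Phi_t(x)$, $S:=D^2\Phi_t(x)$ and $b:=b_{\Phi_t}(x)$. At $t=0$ they equal $I$, $0$ and $0$. Differentiating the equation of the flow, and using \eqref{chain} for the components of $Y$, we find
\begin{gather*}
J'=DY\,J,\qquad S'=DY\,S+D^2Y(J\,\cdot,J\,\cdot),\\
b'=DY\,b+LY+Y+\sum_{k,l}(JJ^T-I)_{kl}\,\partial_{kl}Y,
\end{gather*}
where $Y$ and its derivatives are evaluated at $\Phi_tx$. The integral of $|DY|$ along the arc is at most $C\eps$. By Gronwall's lemma $\norm J_{\rm op}\le C$. The first equation then gives $|J-I|\le C\eps$, whence $|JJ^T-I|\le C\eps$. The inhomogeneous terms in the other two equations have norm at most $C\omega_0^{-3}$, and therefore $|S|+|b|\le C/\omega_0$.

Now let $\tau:=-(j+1)g$ and take $t=\tau(x)$. Since $Y(\Phi_tx)=JY(x)$,
\begin{equation}\label{DR}
DR_j(x)=J+Y(R_jx)\otimes\nabla\tau(x)=J\big(I-(j+1)N(x)\otimes N(x)\big).
\end{equation}
This gives the bound on $DR_j$ and its value on $\partial O$. The matrix $I-2N\otimes N$ is orthogonal, so $A_{R_1}=JJ^T-I$ and the last bound in \eqref{R bounds} follows. Differentiating once more,
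\begin{align*}
\partial_{ik}R_j&=S(e_i,e_k)+DY\big(Je_i\,\partial_k\tau+Je_k\,\partial_i\tau+Y\,\partial_i\tau\,\partial_k\tau\big)+Y\,\partial_{ik}\tau,\\
b_{R_j}&=b+DY\big(2J\nabla\tau+|\nabla\tau|^2Y\big)+(L\tau)Y,
\end{align*}
with $Y$ and $DY$ evaluated at $R_jx$. As $|\nabla\tau|\le3\omega_0$ and $|\nabla^2\tau|+|L\tau|\le3M$, the third bound in \eqref{R bounds} follows.

By \eqref{DR} and Liouville's formula, the Jacobian of $R_j$ with respect to $\gamma$ is
\[|\det DR_j(x)|\,e^{(|x|^2-|R_jx|^2)/2}=j\exp\int_0^{\tau(x)}(\dg Y)(\Phi_tx)\,dt\ge\frac1C.\]
Since $R_j$ is injective, this proves \eqref{change}.
\end{proof}

From now on $\chi:[0,\infty)\to[0,1]$ is a fixed smooth function, equal to $1$ on $[0,1]$ and with support in $[0,2)$.

\begin{pro}\label{pro reflection}
There is a linear extension operator $E:C^2(\ol O)\to W^{2,\infty}(\R^n)$, independent of $p$, such that
\begin{equation}\label{ext}
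\norm{Eu}_{W^{2,p}(\R^n,\gamma)}\le C\big(\norm{\nabla^2u}_p+[u]_p\big).
\end{equation}
If $u\in C^2(\ol O)$ satisfies $u=0$ on $\partial O$, or $\partial_Nu=0$ on $\partial O$, then
\begin{equation}\label{apriori}
\norm{\nabla^2u}_p\le C\big(\norm{Lu}_p+[u]_p\big).
\end{equation}
\end{pro}

\begin{proof}
Let $\zeta:=\chi(2g/(\eps\omega^2))$ on $\mathcal C_\eps$. Since $0\le g\le\omega^2$ there, \eqref{omega} gives
\[|\nabla\zeta|\le C_\eps\omega^{-1},\qquad|\nabla^2\zeta|+|L\zeta|\le C_\eps\omega^{-2}.\]
Put $v_j:=\zeta\cdot(u\circ R_j)$ on $\mathcal C_\eps$, and $v_j:=0$ on the rest of $\R^n\setminus O$. These functions have compact support and are $C^2$ up to $\partial O$, where
\begin{equation}\label{match}
v_j=u,\qquad\nabla v_j=\nabla u-(j+1)(\partial_Nu)N.
\end{equation}
Write $h:=r^{-1}|\nabla u|+r^{-2}|u|$. By \eqref{chain}, \eqref{R bounds} and the boundedness of $r$, on $\mathcal C_\eps$ we have
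\begin{gather}
|v_j|+|\nabla v_j|+|\nabla^2v_j|\le C_\eps\big(|\nabla^2u|+h\big)\circ R_j,\label{v1}\\
|v_1|+|Lv_1|\le\big(|Lu|+C\eps|\nabla^2u|+C_\eps h\big)\circ R_1.\label{v2}
\end{gather}

Take first $\eps=\eps_0$, and let $Eu$ be equal to $u$ in $O$ and to $3v_1-2v_2$ outside $O$. By \eqref{match} it is of class $C^1$, so it belongs to $W^{2,\infty}(\R^n)$. Estimate \eqref{ext} follows from \eqref{v1} and \eqref{change}.

If $u$ satisfies the Neumann condition, extend it by $v_1$. If it satisfies the Dirichlet condition, extend it by $-v_1$. In either case \eqref{match} shows that the extension belongs to $W^{2,\infty}(\R^n)$. We apply \eqref{Meyer} to it and use \eqref{v2} and \eqref{change}, obtaining
\[\norm{\nabla^2u}_p\le C\norm{Lu}_p+C\eps\norm{\nabla^2u}_p+C_\eps[u]_p.\]
Choosing $\eps$ so that $C\eps\le\frac12$ gives \eqref{apriori}.
\end{proof}

\section{Maximal Sobolev regularity in finite dimensions}\label{sec maximal}

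\subsection{Convex bodies}

\begin{thm}\label{thm finite convex}
Let $K$ and $\beta$ be as in Section \ref{sec transport}. If $u\in C^\infty(\ol K)$ vanishes on $\partial K$, then
\[\norm{\nabla^2u}_{L^2(K,\gamma)}\le100\sqrt{1+\beta}\,\norm{u-Lu}_{L^2(K,\gamma)}.\]
\end{thm}

\begin{proof}
We may assume $\norm{u-Lu}_2=1$. Put $\mathcal D:=\norm{\nabla^2u}_2$. Since $\nabla Lu=L\nabla u-\nabla u$,
\[\dg\big(Lu\,\nabla u-\nabla^2u\nabla u\big)=(Lu)^2-|\nabla^2u|^2-|\nabla u|^2.\]
On $\partial K$ we have $\nabla u=(\partial_Nu)N$ and $\Delta u=\gen{\nabla^2u\,N,N}+\mathcal H\,\partial_Nu$, where $\mathcal H\ge0$ is the sum of the principal curvatures. Integrating, we obtain the Reilly-type identity on which \cite{DL13} is also based:
\[\norm{Lu}_2^2=\mathcal D^2+\norm{\nabla u}_2^2+\int_{\partial K}\big(\mathcal H-\gen{x,N}\big)|\nabla u|^2\,d\rho.\]
Hence $\mathcal D^2\le1+\int_{\partial K}\gen{x,N}|\nabla u|^2d\rho$. Apply Lemma \ref{lem trace} to $\phi=|\nabla u|^2+\eps$, for which $|\nabla\phi|^2/\phi\le4|\nabla^2u|^2$, and let $\eps\to0$. By Lemma \ref{lem entropy},
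\[\mathcal D^2\le1+\frac\beta2+4\mathcal D\Big(\sqrt{22+4\mathcal D}+\sqrt{\beta/2}\Big).\]
If $\mathcal D\ge100\sqrt{1+\beta}$, dividing by $\mathcal D^2$ gives $1\le10^{-4}+\frac4{100}\big(\sqrt{422}+1\big)<1$, a contradiction.
\end{proof}

\subsection{Smooth sets}

\begin{thm}\label{thm finite smooth}
In the setting of Section \ref{sec hardy}, every $u\in C^2(\ol O)$ satisfies
\begin{equation}\label{upper}
\norm{Lu}_p\le C\norm u_{W^{2,p}(O,\gamma)}.
\end{equation}
If $u=0$ on $\partial O$, or $\partial_Nu=0$ on $\partial O$, then
\begin{equation}\label{lower}
\norm{Eu}_{W^{2,p}(\R^n,\gamma)}\le C\norm{u-Lu}_p.
\end{equation}
\end{thm}

\begin{proof}
Estimate \eqref{upper} follows from \eqref{Meyer} for $Eu$, together with \eqref{ext} and \eqref{Hardy2}. Under either boundary condition, \eqref{apriori}, \eqref{Rellich} and Young's inequality give $\norm{\nabla^2u}_p+[u]_p\le C(\norm u_p+\norm{Lu}_p)$. The resolvent at $1$ is a contraction in $L^p$, so $\norm u_p\le\norm{u-Lu}_p$. Now \eqref{lower} follows from \eqref{ext}.
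\end{proof}

\section{Proof of the main results and a corollary}\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{thm convex}]
\textbf{Step 1: approximation of $\Omega$.} First, $\mu(\partial\Omega)=0$. Indeed, let $h$ range over a countable dense subset of $X$ made of nonzero vectors in the span of the $e_i$. The sets $\partial\Omega\cap(\Omega+\R h)$ cover $\partial\Omega$. Each of them is negligible, since it meets every line parallel to $h$ in at most two points.

The set $\ol\Omega$ is a countable intersection of closed half-spaces. Choose the basis so that the functionals defining them lie in the span of the $\hat e_i$. If $\Gamma_n$ is the closure of $\pi_n(\Omega)$, then $\pi_n^{-1}(\Gamma_n)$ decreases to $\ol\Omega$. Note that $\gamma(\{|x|>n\})\le1/n$ in $\R^n$. For large $n$ choose a bounded, open, smooth and uniformly convex set $K_n\supseteq \Gamma_n\cap\{|x|\le2n\}$ with $\gamma(K_n\setminus \Gamma_n)\le1/n$. Then $\Omega_n:=\pi_n^{-1}(K_n)$ satisfies
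\begin{equation}\label{approx}
\mu(\Omega_n\,\triangle\,\Omega)\to0,\qquad\gamma(\tfrac12K_n)\ge\mu(\tfrac12\Omega)-\tfrac1n.
\end{equation}
The cylindrical functions $\chi_n:=\chi(|\pi_n\cdot|/n)$ converge to $1$ in measure. Their gradients and Hessians have norm $O(1/n)$, uniformly on $X$, and $\Omega\cap\operatorname{supp}\chi_n\subseteq\Omega_n$.

\textbf{Step 2: the case $p=2$.} Let $f$ be cylindrical. For large $n$ let $u_n\in C^\infty(\ol{K_n})$ solve $u_n-Lu_n=f$ in $K_n$, with $u_n=0$ on $\partial K_n$, and extend it to an element of $C_c^\infty(\R^n)$. The functions $v_n:=\one_{\Omega_n}\chi_nu_n$ are bounded in $W^{1,2}(X,\mu)$. On $\Omega$ they coincide with the cylindrical functions $\chi_nu_n$. By Theorem \ref{thm finite convex} and \eqref{approx},
\[\limsup_{n\to\infty}\norm{\nabla_H^2v_n}_{L^2(\Omega,\mu;\mathcal H_2)}\le M_\Omega\norm f_{L^2(\Omega,\mu)}.\]
Along a subsequence, $v_n$ converges weakly in $W^{1,2}(X,\mu)$ and in $W^{2,2}(\Omega,\mu)$ to a function $u$. By \eqref{approx}, $u\in W_0^{1,2}(\Omega,\mu)$.

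If $\varphi\in W_0^{1,2}(\Omega,\mu)$, then $\chi_n\varphi$ vanishes outside $\Omega_n$. Integration by parts in $X$ gives
\[\int_X\big(u_n\chi_n\varphi+\gen{\nabla_Hu_n,\nabla_H(\chi_n\varphi)}_H\big)d\mu=\int_Xf\chi_n\varphi\,d\mu.\]
By \eqref{local}, the left side differs from $\int_\Omega(v_n\varphi+\gen{\nabla_Hv_n,\nabla_H\varphi}_H)\,d\mu$ by $O(1/n)$. In the limit we find $u=(I-L_2^D)^{-1}f$. Cylindrical functions are dense in $L^2(\Omega,\mu)$, so the theorem holds for $p=2$.

\textbf{Step 3: the endpoint estimate and the case $p<2$.} We use the decomposition of Brezis and Strauss \cite{BS}. This way of deriving a weak type bound from an $L^2$ bound is taken from \cite{OSS,Ouh,BHV}; we include the short argument.

Let $A:=I-L_2^D$, $f\in L^2(\Omega,\mu)$ and $t>0$. Put $\theta_\eps(y):=y/\max\{|y|,\eps\}$ and $\Theta_\eps(y):=\int_0^y\theta_\eps$. Let $v_\eps$ minimize
\[\int_\Omega\Big(\tfrac12v^2+\tfrac12|\nabla_Hv|_H^2+t\Theta_\eps(v)-fv\Big)d\mu\]
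over $W_0^{1,2}(\Omega,\mu)$. Then $Av_\eps+h_\eps=f$, where $h_\eps:=t\theta_\eps(v_\eps)$. Testing with $\theta_\eta(v_\eps)$ and letting $\eta\to0$ gives $\norm{h_\eps}_1\le\norm f_1$. The functionals are strongly convex, uniformly in $\eps$, and they converge uniformly as $\eps\to0$. So $v_\eps$ converges in $W_0^{1,2}(\Omega,\mu)$ to some $v$. If $h$ is a weak limit point of $h_\eps$ in $L^2$, then $v\in D(A)$ and
\[f=Av+h,\qquad|h|\le t,\qquad\norm h_1\le\norm f_1,\qquad|h|=t\ \text{ a.e.\ on }\{v\ne0\}.\]
By Step 2 and \eqref{local}, $\nabla_H^2A^{-1}f=\nabla_H^2A^{-1}h$ a.e.\ on $\{v=0\}$. Therefore
\[\mu\big(\{\norm{\nabla_H^2A^{-1}f}_{\mathcal H_2}>s\}\big)\le\mu(\{v\ne0\})+\frac{M_\Omega^2}{s^2}\norm h_2^2\le\Big(\frac1t+\frac{M_\Omega^2t}{s^2}\Big)\norm f_1.\]
The choice $t=s/M_\Omega$ gives \eqref{weak type}. The same argument applies to $\nabla_HA^{-1}$. By the Marcinkiewicz theorem, $\norm{A^{-1}f}_{W^{2,p}(\Omega,\mu)}\le c_pM_\Omega\norm f_p$ for $1<p<2$ and $f\in L^2(\Omega,\mu)$. We conclude by the density of $L^2$ in $L^p$.
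\end{proof}

\begin{proof}[Proof of Theorem \ref{thm smooth}]
Denote by $O_n\subseteq\R^n$ the set $O$ of Section \ref{sec hardy}, and let $\Omega_n:=\pi_n^{-1}(O_n)=\{G\circ P_n<0\}$. Since $P_nx\to x$ a.e.\ and $\mu(\Sigma)=0$, we have $\one_{\Omega_n}\to\one_\Omega$ a.e. The letter $B$ stands for either $D$ or $N$.

\textbf{Step 1: the operator $L$ on $W^{2,p}(\Omega,\mu)$.} For cylindrical $u$, letting $n\to\infty$ in \eqref{upper} gives $\norm{Lu}_{L^p(\Omega,\mu)}\le C\norm u_{W^{2,p}(\Omega,\mu)}$. So $L$ has a bounded extension to $W^{2,p}(\Omega,\mu)$. By density, $L(w|_\Omega)=(Lw)|_\Omega$ for $w\in W^{2,p}(X,\mu)$. For cylindrical $u$ and $v$, formula \eqref{parts} gives
\begin{equation}\label{Green}
\int_\Omega\big(vLu+\gen{\nabla_Hu,\nabla_Hv}_H\big)d\mu=\int_\Sigma\Tr v\ \partial_Nu\,d\rho.
\end{equation}
By continuity this holds for $u\in W^{2,p}(\Omega,\mu)$ and $v\in W^{1,q}(\Omega,\mu)$, whenever $1/p+1/q<1$.

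\textbf{Step 2: $D(L_p^B)\subseteq W_B^{2,p}(\Omega,\mu)$.} Let $f$ be cylindrical. For large $n$, Schauder theory provides $u_n\in C^2(\ol{O_n})$ which solves $u_n-Lu_n=f$ with the boundary condition $B$. By \eqref{lower}, the functions $w_n:=Eu_n$ are bounded in $W^{2,q}(X,\mu)$ for every $1<q<\infty$. A subsequence converges weakly in all these spaces to a function $w$, and
\begin{equation}\label{w}
\norm w_{W^{2,q}(X,\mu)}\le C_q\norm f_{L^q(\Omega,\mu)}.
\end{equation}
Put $u:=w|_\Omega$. From $\one_{\Omega_n}(w_n-Lw_n-f)=0$ we get $u-Lu=f$.

In the Neumann case, for cylindrical $\varphi$ and large $n$,
\[\int_{\Omega_n}\big(w_n\varphi+\gen{\nabla_Hw_n,\nabla_H\varphi}_H\big)d\mu=\int_{\Omega_n}f\varphi\,d\mu.\]
Passing to the limit shows that $u=(I-L_2^N)^{-1}f$. Comparing with \eqref{Green}, we find $\int_\Sigma\varphi\,\partial_Nu\,d\rho=0$. Cylindrical functions separate finite Borel measures, so $\partial_Nu=0$.

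In the Dirichlet case the functions $\one_{\Omega_n}w_n$ are bounded in $W^{1,2}(X,\mu)$, and they converge weakly in $L^2$ to $\one_\Omega w$. Hence $u\in W_0^{1,2}(\Omega,\mu)$. Multiplying $w-Lw$ by an element of $W_0^{1,2}(\Omega,\mu)$ and integrating by parts in $X$, we see that $u=(I-L_2^D)^{-1}f$. Now apply \eqref{parts} to $\varphi u$, with $\varphi$ cylindrical. The left side equals the corresponding integral over $X$, which is zero. Thus $\gen{N,e_i}_H\Tr u=0$ for all $i$, that is, $\Tr u=0$.

In both cases $(I-L_2^B)^{-1}f$ belongs to $W_B^{2,q}(\Omega,\mu)$ for every $q$. By \eqref{w} and density, $(I-L_p^B)^{-1}$ is bounded from $L^p(\Omega,\mu)$ to the closed subspace $W_B^{2,p}(\Omega,\mu)$ of $W^{2,p}(\Omega,\mu)$, and $L_p^B=L$ on $D(L_p^B)$.

\textbf{Step 3: $W_B^{2,p}(\Omega,\mu)\subseteq D(L_p^B)$.} Given $u\in W_B^{2,p}(\Omega,\mu)$, let $z:=u-(I-L_p^B)^{-1}(u-Lu)$. Then $z\in W_B^{2,p}(\Omega,\mu)$ and $z-Lz=0$. Let $f$ be cylindrical and $v:=(I-L_2^B)^{-1}f$. By Step 2 we can use \eqref{Green} for both pairs $(z,v)$ and $(v,z)$, and the boundary integrals vanish. Hence
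\[\int_\Omega zf\,d\mu=\int_\Omega z(v-Lv)\,d\mu=\int_\Omega v(z-Lz)\,d\mu=0.\]
So $z=0$ and $u\in D(L_p^B)$. The equivalence of the norms is contained in Steps 1 and 2.
\end{proof}

\begin{cor}\label{cor weight}
Assume Hypothesis \ref{hyp}. Let $U:\Omega\to\R$ be Lipschitz continuous and $\nu:=e^{-U}\mu$. The Dirichlet and Neumann operators associated in $L^2(\Omega,\nu)$ with the form $\int_\Omega\gen{\nabla_Hu,\nabla_H\varphi}_H\,d\nu$ have domains $W_D^{2,2}(\Omega,\mu)$ and $W_N^{2,2}(\Omega,\mu)$. Both act as $u\mapsto Lu-\gen{\nabla_HU,\nabla_Hu}_H$.
\end{cor}

\begin{proof}
Since $\Omega$ is bounded, $U$ has a bounded Lipschitz extension to $X$. Thus $\nabla_HU$ is bounded, the Sobolev spaces of $\mu$ and $\nu$ coincide, and multiplication by $e^{-U}$ is an automorphism of both form domains. With $\psi:=e^{-U}\varphi$ we have
\[\int_\Omega\gen{\nabla_Hu,\nabla_H\varphi}_H\,d\nu=\int_\Omega\big(\gen{\nabla_Hu,\nabla_H\psi}_H+\psi\gen{\nabla_HU,\nabla_Hu}_H\big)d\mu.\]
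Hence the weighted and the unweighted operators have the same domains, and Theorem \ref{thm smooth} applies.
\end{proof}

\section{Examples}\label{sec examples}

\subsection{Balls and their perturbations}
Let $G$ be convex and satisfy Hypothesis \ref{hyp}(1), with $\Omega=\{G<0\}$ bounded and nonempty. Fix $a\in\Omega$ and normalize $G$ so that $G(a)=-2$. If $G(x)<1$, then $(x+a)/2\in\Omega$, which gives (2). If $|G(x)|<1$, then $DG(x)(x-a)\ge G(x)-G(a)\ge1$, which gives (3).

Therefore Theorem \ref{thm smooth} holds on every ball of a Hilbert space, whatever its center and radius and whatever the covariance of $\mu$. It also holds on every ball of $X=L^q(0,1)$ for $3<q<\infty$. On the unit ball of a Hilbert space, Corollary \ref{cor weight} applies to the weights $U(x)=\Phi(\norm x_X^2)$, $\Phi\in C^2(\R)$, of \cite[Section 7.1]{ACF}.

For non-convex examples in a Hilbert space, take $G(x)=2\norm x_X^2-2+h(x)$ with $h\in C_b^3(X)$. Hypothesis \ref{hyp} holds with $a=0$ when $h$ and $Dh$ are uniformly small, however large $D^2h$ is.

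\subsection{The range of $p$ in Theorem \ref{thm convex}}
Let $p>2$, and choose $\alpha\in(\pi/2,\pi)$ with $p(2-\pi/\alpha)\ge2$. Let $\Omega$ be the preimage under $\pi_2$ of the sector $\{0<\arg z<\alpha\}$ of $\R^2=\mathbb C$. The function $u=\chi(|z|)\operatorname{Im}z^{\pi/\alpha}$ vanishes on the boundary, and $u-Lu$ is bounded. So $u\in D(L_p^D)$, but its Hessian is not in $L^p$.

\subsection{An infinite product of intervals}

\begin{proof}[Proof of Proposition \ref{pro counter}]
Let $\phi_R$ be the positive first Dirichlet eigenfunction of $-L$ on $(-R,R)$, normalized in $L^2((-R,R),\gamma)$. It is even, and its eigenvalue $\lambda_R>0$ tends to $0$ as $R\to\infty$. The function $\psi_R:=\phi_R'/\sqrt{\lambda_R}$ has norm $1$ and solves
\[\psi_R'-x\psi_R=-\sqrt{\lambda_R}\,\phi_R,\qquad\psi_R(0)=0.\]
Hence $|\psi_R(x)|\le\sqrt{2\pi\lambda_R}\,e^{x^2/2}$, and $\psi_R\to0$ locally uniformly. Since $\norm{\psi_R}_2=1$, this forces $\norm{x\psi_R}_2\to\infty$. By the equation,
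\[\norm{\phi_R''}_2^2/\lambda_R=\norm{\psi_R'}_2^2\to\infty.\]
For each $k\ge1$ choose $R$ with $\lambda_R\le2^{-k}$ and $\norm{\phi_R''}_2^2\ge2^k\lambda_R$, and repeat it $\lceil2^{-k}/\lambda_R\rceil$ times. We obtain a sequence $(R_j)$ whose eigenpairs $(\phi_j,\lambda_j)$ satisfy
\begin{equation}\label{sums}
\lambda:=\sum_j\lambda_j\le2,\qquad\sum_j\norm{\phi_j''}_2^2=\infty.
\end{equation}
Extend each $\phi_j$ by zero, and put $u_n:=\prod_{j\le n}\phi_j(\hat e_j)$ and
\[\Omega_n:=\{|\hat e_j|<R_j\text{ for }j\le n\},\qquad\Omega:=\{|\hat e_j|\le R_j\text{ for all }j\}.\]
Then $u_n$ is a normalized Dirichlet eigenfunction on $\Omega_n$, with eigenvalue $\sum_{j\le n}\lambda_j\le2$. The squared $L^2$ norm of its Hessian on $\Omega_n$ is at least $\sum_{j\le n}\norm{\phi_j''}_2^2$, which tends to infinity.

The Gaussian Poincar\'e inequality gives $(\int\phi_j\,d\gamma)^2\ge1-\lambda_j$. So $\int_Xu_nu_m\,d\mu\ge\prod_{n<j\le m}(1-\lambda_j)^{1/2}$ for $m>n$, and $(u_n)$ converges in $L^2(X,\mu)$ to a function $u$ of norm $1$ that vanishes outside $\Omega$. In particular $\mu(\Omega_n)\ge\mu(\Omega)>0$, which proves the second assertion.

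The sequence $(u_n)$ is bounded in $W^{1,2}(X,\mu)$, so $u\in W_0^{1,2}(\Omega,\mu)$. Every element of $W_0^{1,2}(\Omega,\mu)$ is an admissible test function on $\Omega_n$. Passing to the weak limit, we see that $u$ is an eigenfunction on $\Omega$ with eigenvalue $\lambda$. For each $j$ we can write $u=\phi_j(\hat e_j)z_j$, where $z_j$ has norm $1$ and depends only on the $\hat e_i$ with $i\ne j$. If $u$ belonged to $W^{2,2}(\Omega,\mu)$, computing line by line would give $\norm{\partial_{jj}u}_{L^2(\Omega,\mu)}=\norm{\phi_j''}_2$ for every $j$. This contradicts \eqref{sums}.
\end{proof}

\end{document}
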